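\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{hyperref}
\usepackage{enumitem}
\setlist[enumerate]{topsep=0pt,leftmargin=2em}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\df}{\mathrm{d}}
\newcommand{\Nil}{\mathrm{Nil}_3}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Minimal graphs over exterior domains]{Minimal graphs over exterior domains in Heisenberg space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
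We classify the minimal graphs over exterior domains in Heisenberg space $\mathrm{Nil}_3(\tau)$ up to bounded error, which gives the counterpart of Bers' theorem in this space. The invariant is a lower semicontinuous function on the real line that records how the flux is distributed at infinity, and we determine exactly which functions occur. We also prove that the difference of two exterior graphs is bounded from one side if and only if the difference of their invariants is monotone. In particular, an exterior graph lies at bounded vertical distance from an entire minimal graph if and only if its flux vanishes. Finally, all exterior graphs have at most quadratic height growth and cubic cylindrical area growth. The proofs use the Calabi--Lee duality, and they also show that every spacelike graph with positive constant mean curvature over an exterior domain in $\mathbb{L}^3$ is uniformly asymptotic to a unique entire one.
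\end{abstract}

\maketitle

\section{Introduction}

The Heisenberg space $\Nil(\tau)$, $\tau>0$, is the simply connected homogeneous $3$-manifold that fibers over the Euclidean plane by a Killing submersion $\pi$ with constant bundle curvature $\tau$. In the usual coordinates, a section $z=u(x,y)$ of $\pi$ is a minimal surface if and only if
\begin{equation}\label{eqn:minimal}
\diver\Bigl(\frac{Gu}{\sqrt{1+|Gu|^2}}\Bigr)=0,\qquad\text{where }Gu=(u_x+\tau y,\,u_y-\tau x).
\end{equation}

The entire solutions of~\eqref{eqn:minimal} are well understood. Fernández and Mira~\cite{FM} parametrized them by holomorphic quadratic differentials. They also correspond, by Lee's extension~\cite{Lee} of Calabi's duality, to the entire spacelike graphs with constant mean curvature $\tau$ ($\tau$-graphs in the sequel) in the Lorentz--Minkowski space $\LL^3$. The latter were classified in terms of their asymptotic behavior by Bonsante, Seppi and Smillie~\cite{BSS}, who completed the work of Treibergs~\cite{Treibergs} and Choi and Treibergs~\cite{CT}.

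This paper deals with the corresponding problem for ends. An \emph{exterior graph} will be a smooth solution of~\eqref{eqn:minimal} on $\{r\geq R_0\}$ for some $R_0>0$, where $(r,\theta)$ are polar coordinates. In $\R^3$, Bers~\cite{Bers} proved that such a graph has the form $ax+by+c\log(r)+d+o(1)$, so that it is determined up to bounded error by its limit normal and its flux. This description underlies the theory of embedded ends with finite total curvature~\cite{Schoen} and the maximum principle at infinity~\cite{LR}. It has analogues for the Monge--Ampère equation~\cite{CL} and for maximal hypersurfaces~\cite{HY}. In $\Nil(\tau)$, the known results on noncompact graphs include the invariant examples~\cite{FMP}, deformations of the horizontal plane~\cite{Cartier}, half-space theorems~\cite{DH,DMR}, and the Dirichlet problem over unbounded convex domains~\cite{NST}. However, to our knowledge, no description of the exterior graphs has been available. Note that their gradient $Gu$ is never bounded, that there is an infinite-dimensional family of possible models, and that the dual graph is multivalued unless the flux vanishes.

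Let $X=Gu/(1+|Gu|^2)^{1/2}$. The \emph{flux} of an exterior graph is the flux $F$ of $X$ across any large circle. The dual function $v$ is defined on the universal cover of the domain by $\df v=X_1\df y-X_2\df x$, and satisfies $|\nabla v|<1$. Hence the limit
\begin{equation}\label{eqn:phi}
\varphi(\theta)=\lim_{r\to\infty}\bigl(r-v(r,\theta)\bigr)\in\R\cup\{+\infty\}
\end{equation}
exists for all $\theta\in\R$. As in the entire case~\cite{BSS}, we call $\varphi$ the \emph{null support function}; it is determined by $u$ up to an additive constant. If $\varphi(\alpha)$ and $\varphi(\beta)$ are finite, then $\varphi(\alpha)-\varphi(\beta)$ is the flux that escapes to infinity between the directions $\alpha$ and $\beta$. We will say that a function $\varphi:\R\to\R\cup\{+\infty\}$ is \emph{admissible with flux $F$} if it is lower semicontinuous, it satisfies $\varphi(\theta+2\pi)=\varphi(\theta)-F$, and it is finite somewhere in each open interval of length $2\pi$ (i.e., at two or more points of $[0,2\pi)$). Our first main result is the following classification.

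\begin{theorem}\label{thm:main}
Exterior graphs in $\Nil(\tau)$ are classified up to bounded error by their null support functions. More precisely:
\begin{enumerate}[label=\emph{(\alph*)}]
\item The null support function of an exterior graph with flux $F$ is admissible with flux $F$.
\item The difference of two exterior graphs is bounded if and only if their null support functions agree up to an additive constant.
\item Given an admissible function $\varphi$ with flux $F$ and $R_0>\frac{|F|}{2\pi}$, there is a minimal graph over $\{r>R_0\}$ with null support function $\varphi$.
\end{enumerate}
\end{theorem}

The constant $\frac{|F|}{2\pi}$ cannot be lowered because $|X|<1$. Item (b) is a particular case of our second main result, a maximum principle at infinity that characterizes when two ends can be made disjoint by a vertical translation.

\begin{theorem}\label{thm:order}
Let $u_1$ and $u_2$ be exterior graphs over $\{r\geq R_0\}$, with null support functions $\varphi_1$ and $\varphi_2$. The following assertions are equivalent:
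\begin{enumerate}[label=\emph{(\roman*)}]
\item $u_1-u_2$ is bounded from below.
\item $\varphi_1$ and $\varphi_2$ are finite on the same set, and $\varphi_2-\varphi_1$ is non-decreasing on it.
\item $u_1-u_2$ attains its infimum on the circle $\{r=R_0\}$.
\end{enumerate}
\end{theorem}

Thus a solution of the exterior Dirichlet problem is determined by its boundary values and its null support function. Also, the graphical ends of an embedded minimal surface share the set $\{\varphi<\infty\}$, their fluxes are ordered as their heights, and two of them with the same flux stay at bounded vertical distance. These facts replace the parallel limit normals and the ordered logarithmic growths of $\R^3$. As for the relation with entire graphs, we get the following consequence.

\begin{corollary}\label{coro:entire}
Let $u$ be an exterior graph with flux $F$.
\begin{enumerate}[label=\emph{(\alph*)}]
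\item There is an entire minimal graph $u_0$ such that $u-u_0$ is bounded if and only if $F=0$. In that case, $u_0$ is unique up to an additive constant.
\item If $F>0$ (resp.\ $F<0$), then $u$ lies above (resp.\ below) an entire minimal graph.
\end{enumerate}
\end{corollary}

We do not claim that the bounded difference $u-u_0$ has a limit at infinity. The dual functions do converge to each other, and this leads to a Lorentzian statement that extends the classification in~\cite{BSS} to exterior domains.

\begin{corollary}\label{coro:lorentz}
If $v$ defines a spacelike $\tau$-graph in $\LL^3$ over $\{r\geq R_0\}$, then there is a unique entire spacelike $\tau$-graph $v_0$ such that $v-v_0\to0$ uniformly as $r\to\infty$.
\end{corollary}

Our last result concerns growth. Manzano and Nelli~\cite{ManNel} conjectured that the height of an entire minimal graph grows at most quadratically. This has been recently proved by Manzano~\cite{Man26} by means of the estimates of Cheng and Yau~\cite{CY}, which imply that the dual graph is convex. Exterior dual graphs need not be convex, but the same growth holds.

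\begin{theorem}\label{thm:growth}
If $u$ is an exterior graph, then $|Gu|\leq C(1+r)$ and $|u|\leq C(1+r^2)$ for some $C>0$. Moreover, the area of the graph over $\{R_0\leq r\leq R\}$ divided by $R^3$ lies between two positive constants for large $R$.
\end{theorem}

Our approach has two steps. First, we compare the dual graph with hyperboloids centered at distant points, which are not affected by the hole in the domain. Together with a compactness argument, this shows that the difference of two dual functions is controlled at infinity by their null support functions. Second, we transfer this information to $\Nil(\tau)$, using that each of the differences $u_1-u_2$ and $v_1-v_2$ is strictly monotone along the level curves of the other one.

The paper is organized as follows. Section~\ref{sec:preliminaries} recalls the duality and the theory of divergence lines, and gives some examples. In Section~\ref{sec:dual}, we study the dual graphs at infinity and prove Corollary~\ref{coro:lorentz}. Theorem~\ref{thm:order} is proved in Section~\ref{sec:order}, Theorem~\ref{thm:main} and Corollary~\ref{coro:entire} in Section~\ref{sec:existence}, and Theorem~\ref{thm:growth} in Section~\ref{sec:growth}.

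\section{Preliminaries}\label{sec:preliminaries}

\subsection{The conformal duality}
We consider $\Nil(\tau)$ and $\LL^3$ as $\R^3$ with the metrics
\[\df x^2+\df y^2+(\df z+\tau(y\,\df x-x\,\df y))^2\qquad\text{and}\qquad\df x^2+\df y^2-\df z^2,\]
respectively, and $\pi(x,y,z)=(x,y)$. The operators $\nabla$ and $\diver$, and the product $\langle\cdot,\cdot\rangle$, will be those of $\R^2$. We write $J$ for the rotation of angle $\frac\pi2$ and $e_\theta=(\cos\theta,\sin\theta)$.

Given a minimal graph $u$, let $\omega=(1+|Gu|^2)^{1/2}$ and $X=Gu/\omega$. The area element is $\omega\,\df x\,\df y$. The upward unit normal $N$ has components $(-X,\omega^{-1})$ in the left-invariant orthonormal frame $\{\partial_x-\tau y\partial_z,\partial_y+\tau x\partial_z,\partial_z\}$. By~\eqref{eqn:minimal}, there is locally a \emph{dual function} $v$ such that $\nabla v=JX$. It satisfies $|\nabla v|<1$ and
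\begin{equation}\label{eqn:tau}
\frac{\nabla v}{\sqrt{1-|\nabla v|^2}}=JGu,\qquad\text{whence}\qquad\diver\Bigl(\frac{\nabla v}{\sqrt{1-|\nabla v|^2}}\Bigr)=2\tau.
\end{equation}
The last equation says that $v$ is a spacelike $\tau$-graph in $\LL^3$. Conversely, any spacelike $\tau$-graph over a simply connected domain is dual to a minimal graph~\cite{Lee}. In polar coordinates, the radial component of $JGu$ is
\begin{equation}\label{eqn:radial}
\omega\langle\nabla v,e_\theta\rangle=\langle JGu,e_\theta\rangle=\tau r-\frac{u_\theta}{r}.
\end{equation}

Let $u_1$ and $u_2$ be minimal graphs over the same domain, and set $w=u_1-u_2$ and $f=v_1-v_2$. These two functions have the same critical points. Since $\nabla w=Gu_1-Gu_2$, the identity used by Collin and Krust~\cite{CK} in $\R^3$ also holds here:
\begin{equation}\label{eqn:CK}
\langle J\nabla w,\nabla f\rangle=\langle\nabla w,X_1-X_2\rangle=\tfrac{\omega_1+\omega_2}{2}|N_1-N_2|^2\geq|X_1-X_2|^2=|\nabla f|^2.
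\end{equation}
The positivity of the left-hand side at regular points can be restated as follows.

\begin{lemma}\label{lemma:level}
The function $f$ is strictly decreasing along a regular level curve of $w$ that leaves the larger values of $w$ on its left. The function $w$ is strictly decreasing along a regular level curve of $f$ that leaves the larger values of $f$ on its right.
\end{lemma}

\subsection{Divergence lines}
The angle function $\omega^{-1}$ of a minimal graph is a positive Jacobi field, so the graph is stable. By~\cite{RST}, there is a constant $C(\tau)$ such that its second fundamental form $A$ satisfies
\begin{equation}\label{eqn:RST}
|A|\leq\frac{C(\tau)}{\min\{1,d\}},
\end{equation}
where $d$ is the intrinsic distance to the boundary. The next lemma is the usual description of divergence lines, see~\cite{Mazet}. We recall the argument for completeness.

\begin{lemma}\label{lemma:divergence}
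Let $\Omega\subset\R^2$ be open, and let $u_k$ be minimal graphs such that each compact subset of $\Omega$ lies in the domain of $u_k$ for large $k$. Assume that $p_k\to p\in\Omega$, $\omega_k(p_k)\to\infty$ and $\nabla v_k(p_k)\to e$. Let $\ell$ be the component of $\Omega\cap(p+\R e)$ that contains $p$.
\begin{enumerate}[label=\emph{(\alph*)}]
\item If $v_k\to v$ locally uniformly near $\ell$, then $v(p+se)=v(p)+s$ along $\ell$.
\item If $\gamma\subset\Omega$ is a compact curve that crosses $\ell$ transversally at $p$, then the oscillation of $u_k$ on $\gamma$ is unbounded as $k\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We can assume that $u_k(p_k)=0$. By~\eqref{eqn:RST}, a subsequence of intrinsic disks of fixed radius around $(p_k,0)$ converges smoothly to a minimal disk. Its angle function is a nonnegative Jacobi field that vanishes at the center, so it vanishes identically. Hence the disk lies in a vertical plane, which contains the direction $e$. We can repeat this argument at the other points of the disk, with a radius that only depends on the distance from their projections to $\partial\Omega$. By a diagonal process, the graphs contain domains that converge smoothly to the whole strip $\pi^{-1}(\ell)$, and $\nabla v_k\to e$ on them. Item (a) follows by integrating $\nabla v_k$ along curves converging to a subsegment of $\ell$. Item (b) follows because $\pi^{-1}(\gamma)$ crosses the strip transversally along a complete fiber.
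\end{proof}

\begin{corollary}\label{coro:dichotomy}
Let $v_k$ be spacelike $\tau$-graphs over disks exhausting $\R^2$, which converge locally uniformly to $V$. Then either $V$ is an entire spacelike $\tau$-graph, or $V$ is affine with $|\nabla V|=1$.
\end{corollary}

\begin{proof}
If $\omega_k$ is locally uniformly bounded, then the first case occurs by elliptic estimates. Otherwise, $V(p+se)=V(p)+s$ for all $s\in\R$ by Lemma~\ref{lemma:divergence}. Since $V$ is $1$-Lipschitz, $|V(q)-V(p)-s|\leq|q-p-se|$ for all $q$. Letting $s\to\pm\infty$, we get $V(q)=V(p)+\langle q-p,e\rangle$.
\end{proof}

\subsection{The null support function}
Let $M=[R_0,\infty)\times\R$ be the universal cover of $\{r\geq R_0\}$, with coordinates $(r,\theta)$ and the lifted flat metric. Points of $M$ will be identified with their projections in expressions such as $\langle p,e_\alpha\rangle$ or $|p-q|$. The dual function of an exterior graph with flux $F$ is defined on $M$, and
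\begin{equation}\label{eqn:period}
v(r,\theta+2\pi)=v(r,\theta)+F.
\end{equation}
A half-line of $M$ has \emph{direction} $\alpha\in\R$ if $\theta\to\alpha$ along it. Let $U_\alpha\subset M$ be the set of initial points of half-lines with direction $\alpha$. It is contained in $\{|\theta-\alpha|<\pi\}$, and it contains the points with $|\theta-\alpha|\leq\frac\pi2$. It also contains those with $|\theta-\alpha|\leq\pi-\epsilon$ and $r\sin\epsilon\geq R_0$, for $0<\epsilon<\frac\pi2$.

If $v:M\to\R$ is any Lipschitz function with $|\nabla v|\leq1$, then $r-v$ is non-decreasing in $r$. Therefore, \eqref{eqn:phi} defines a lower semicontinuous function $\varphi:\R\to\R\cup\{+\infty\}$.

\begin{lemma}\label{lemma:support}
If $p\in U_\alpha$, then $s\mapsto\langle p,e_\alpha\rangle+s-v(p+se_\alpha)$ is non-decreasing and tends to $\varphi(\alpha)$. In particular,
\begin{equation}\label{eqn:support}
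v(p)\geq\langle p,e_\alpha\rangle-\varphi(\alpha),\quad\text{for all }p\in U_\alpha,
\end{equation}
and the inequality is strict if $|\nabla v|<1$ in the interior of $M$.
\end{lemma}

\begin{proof}
The monotonicity is clear, so let $\lambda(p)$ be the limit. Given $p,q\in U_\alpha$ and a large $s$, the points $p+se_\alpha$ and $q+te_\alpha$ are joined by a segment of $M$ for large $t$. Its length is $\langle q-p,e_\alpha\rangle+t-s+o(1)$ as $t\to\infty$. This gives $\langle p,e_\alpha\rangle+s-v(p+se_\alpha)\leq\lambda(q)$, whence $\lambda(p)\leq\lambda(q)$. Thus $\lambda$ is constant, and $\lambda(R_0,\alpha)=\varphi(\alpha)$.
\end{proof}

In the entire case, we will use the following result, which we state in terms of null support functions rather than domains of dependence.

\begin{proposition}[\cite{BSS}]\label{prop:BSS}
Each admissible function with zero flux is the null support function of a unique entire spacelike $\tau$-graph in $\LL^3$.
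\end{proposition}

\begin{example}[Umbrellas and invariant graphs]\label{ex:entire}
Given $p=(p_1,p_2)$, the plane $u=\tau(p_1y-p_2x)$ is dual to the hyperboloid $v(q)=(\tau^{-2}+|q-p|^2)^{1/2}$, so that $\varphi(\theta)=\langle p,e_\theta\rangle$. The graph $u=\tau xy$ is dual to $v=\frac1{2\tau}(1+4\tau^2y^2)^{1/2}$. In this case, $\varphi$ vanishes on $\frac\pi2+\pi\mathbb{Z}$ and is infinite elsewhere.
\end{example}

\begin{example}[Catenoids]\label{ex:catenoid}
Given $a\in\R$, the radial function $u_a$ defined on $\{r>|a|\}$ by $u_a'(r)=a\,(1+\tau^2r^2)^{1/2}(r^2-a^2)^{-1/2}$ is a minimal graph with flux $2\pi a$, see~\cite{FMP}. Its dual function is
\[v_a(r,\theta)=a\theta+g(r),\qquad\text{where}\quad g'(r)=\tau\sqrt{\frac{r^2-a^2}{1+\tau^2r^2}}.\]
Since $0<1-g'=O(r^{-2})$, we can normalize $g$ so that $g(r)-r$ decreases to zero. Then the null support function is $-a\theta$.
\end{example}

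\section{Asymptotic behavior of the dual graphs}\label{sec:dual}

In this section, a \emph{$\tau$-graph over $M$} will be a continuous function on $M$ that is a spacelike $\tau$-graph in the interior. We will not need its dual minimal graph to be single-valued on the plane.

Given $p$ in the interior of $M$, let $W_p\subset M$ be the union of all the segments issuing from $p$. This set projects injectively to the plane, and it is bounded by an arc of $\partial M$ and two half-lines tangent to $\partial M$. The next lemma localizes the classical bound for the Lorentzian distance from a point to a surface with constant mean curvature, cf.~\cite{BSS}.

\begin{lemma}\label{lemma:hyperboloid}
Let $v$ be a $\tau$-graph over $M$. Assume that $p$ and $z\in\R$ satisfy
\begin{enumerate}[label=\emph{(\roman*)}]
\item $v(q)<z+|q-p|$ for all $q\in W_p\cap\partial M$;
\item $\langle p,e_\alpha\rangle-\varphi(\alpha)<z$ for all $\alpha$ such that $p\in U_\alpha$.
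\end{enumerate}
Then
\begin{equation}\label{eqn:hyperboloid}
v(q)\leq z+\sqrt{\tau^{-2}+|q-p|^2},\quad\text{for all }q\in W_p.
\end{equation}
The same holds for a $\tau$-graph over $M\cap\{r\leq R\}$ if \emph{(ii)} is replaced with the condition that the inequality in \emph{(i)} also holds on $W_p\cap\{r=R\}$.
\end{lemma}

\begin{proof}
It suffices to prove~\eqref{eqn:hyperboloid} on the closed set $S=\{q\in W_p:v(q)\geq z+|q-p|\}$, which we assume to be non-empty. It is star-shaped about $p$ because $|\nabla v|\leq1$. By (i), it does not meet $\partial M$, so it does not meet the two tangent half-lines either. If $S$ were unbounded, it would contain a half-line issuing from $p$. By Lemma~\ref{lemma:support}, its direction $\alpha$ would satisfy $\varphi(\alpha)\leq\langle p,e_\alpha\rangle-z$, against (ii). Hence $S$ is a compact subset of the interior of $W_p$. In the bounded case, $S$ does not meet $\{r=R\}$ by assumption.

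Let $T^2$ be the maximum of $(v(q)-z)^2-|q-p|^2$ on $S$. If $T>0$, it is attained at an interior point of $S$, where the hyperboloid $z+(T^2+|q-p|^2)^{1/2}$ touches $v$ from above. This hyperboloid has mean curvature $T^{-1}$, so $\tau\leq T^{-1}$.
\end{proof}

To verify condition (i), we need to know that $v$ does not descend along the past light cone of the hole.

\begin{lemma}\label{lemma:past}
If $v$ is a $\tau$-graph over $M$, then $v(r,\theta)+r\to+\infty$ as $r\to\infty$, uniformly for $\theta$ in compact intervals.
\end{lemma}

\begin{proof}
Since $v+r$ is continuous and increasing in $r$, it is enough to prove pointwise divergence. Assume by contradiction that $v(r,\alpha)+r\to b<\infty$ for some $\alpha$. Lemma~\ref{lemma:support} applied to $-v$ gives
\[v(q)+\langle q,e_\alpha\rangle<b,\quad\text{for all }q\in U_\alpha.\]
This has two consequences. First, $\varphi(\beta)=+\infty$ whenever $|\beta-\alpha|<\pi$. Second, there is $\delta>0$ such that $v(q)+\langle q,e_\alpha\rangle\leq b-2\delta$ on the compact arc $\partial M\cap\{|\theta-\alpha|\leq\frac\pi2\}$.

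Take $p=(L,\alpha)$ and $z=b-L-\delta$. Condition (ii) of Lemma~\ref{lemma:hyperboloid} is then trivial. Condition (i) holds because $W_p\cap\partial M$ lies in the above arc and $|q-p|\geq L-\langle q,e_\alpha\rangle$. We deduce that
\[v(r,\alpha)\leq b-L-\delta+\sqrt{\tau^{-2}+(L-r)^2}.\]
Letting $L\to\infty$, we get $v(r,\alpha)+r\leq b-\delta$ for all $r$, which is a contradiction.
\end{proof}

\begin{proposition}\label{prop:admissible}
The null support function of a $\tau$-graph over $M$ is finite somewhere in each open interval of length $2\pi$.
\end{proposition}

\begin{proof}
Assume that $\varphi=+\infty$ on $(\alpha-\pi,\alpha+\pi)$, and take $p=(L,\alpha)$ and $z=v(p)-\frac2\tau$. Condition (ii) of Lemma~\ref{lemma:hyperboloid} is trivial, and (i) holds for large $L$ by Lemma~\ref{lemma:past}. However, \eqref{eqn:hyperboloid} fails at $q=p$.
\end{proof}

The following result is the key to our arguments. It says that one graph can only stay above another one at infinity if the null support functions account for it.

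\begin{proposition}\label{prop:key}
Let $v_1$ and $v_2$ be $\tau$-graphs over $M$, and let $f=v_1-v_2$. Given $R\geq R_0$, let $\Omega$ be a union of components of $\{f>0\}\cap\{r>R\}$. Assume that
\[\delta=\limsup_{p\in\Omega,\ r(p)\to\infty}f(p)\in(0,+\infty]\]
is attained along a sequence $p_k\in\Omega$ on which $\theta$ is bounded. Then $\Omega$ contains a half-line whose direction $\alpha$ satisfies $\varphi_1(\alpha)<\varphi_2(\alpha)$.
\end{proposition}

\begin{proof}
Let $I$ be a compact interval containing all the intervals $[\theta(p_k)-1,\theta(p_k)+1]$. By Lemma~\ref{lemma:past} applied to $v_2$, there is $R_1>R$ such that any point $p$ in the set $\Omega'=\Omega\cap\{r\geq R_1,\ \theta\in I\}$ satisfies
\begin{equation}\label{prop:key:eqn1}
v_1(q)<v_2(p)+|q-p|,\quad\text{for all }q\in W_p\cap\{r\leq R\}.
\end{equation}
Suppose first that $\langle p,e_\alpha\rangle-\varphi_1(\alpha)\geq v_2(p)$ for some $\alpha$ and some $p\in\Omega'\cap U_\alpha$. The strict form of~\eqref{eqn:support} for $v_2$ gives $\varphi_1(\alpha)<\varphi_2(\alpha)$, whereas for $v_1$ it gives
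\[v_1(p+se_\alpha)>v_2(p)+s\geq v_2(p+se_\alpha),\quad\text{for all }s\geq0.\]
This half-line lies in $\{f>0\}$, and it avoids $\{r\leq R\}$ by~\eqref{prop:key:eqn1}. Hence it lies in $\Omega$, and we are done.

We will show that the opposite case is impossible. In that case, Lemma~\ref{lemma:hyperboloid} applies to $v_1$ at every $p\in\Omega'$ with $z=v_2(p)$, and in particular $\delta\leq\tau^{-1}$. After passing to a subsequence, the functions $q\mapsto v_i(p_k+q)-v_2(p_k)$ converge locally uniformly on $\R^2$ to functions $V_i$, with $V_1(0)=\delta$ and $V_2(0)=0$. Let $O$ be the component of $\{V_1>V_2\}$ that contains the origin. If $p\in O$, then $p_k+p\in\Omega'$ for large $k$. Therefore, $V_1-V_2\leq\delta$ on $O$, and
\begin{equation}\label{prop:key:eqn2}
V_1(q)\leq V_2(p)+\sqrt{\tau^{-2}+|q-p|^2},\quad\text{for all }p\in O\text{ and }q\in\R^2.
\end{equation}

We now apply Corollary~\ref{coro:dichotomy}. If $V_1(q)=\delta+\langle q,e\rangle$ with $|e|=1$, then~\eqref{prop:key:eqn2} fails for $p=0$ and $q=se$ with large $s$. Hence $V_1$ is an entire spacelike $\tau$-graph. Since $V_1-V_2$ has a local maximum at the origin, $|\nabla V_2(0)|=|\nabla V_1(0)|<1$, so $V_2$ is an entire spacelike $\tau$-graph too. By the strong maximum principle, $V_1=V_2+\delta$ on $O$, whence $O=\R^2$.

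By Proposition~\ref{prop:admissible}, there is a unit vector $e$ such that $s-V_2(se)$ has a finite limit. If $p=s_0e$ with $s_0$ large, then $V_1(p+se)\geq V_2(p)+s+\frac\delta2$ for all $s\geq0$. This contradicts~\eqref{prop:key:eqn2} for large $s$.
\end{proof}

\begin{corollary}\label{coro:same}
If two $\tau$-graphs over $M$ satisfy~\eqref{eqn:period} with the same $F$ and have the same null support function, then their difference tends to zero uniformly as $r\to\infty$.
\end{corollary}

\begin{proof}
The difference $f$ is $2\pi$-periodic in $\theta$. If $\limsup f>0$, then Proposition~\ref{prop:key} applies to $\Omega=\{f>0\}\cap\{r>R_0\}$ and yields a contradiction. The same applies to $-f$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:lorentz}]
The null support function of $v$ is admissible with zero flux by Proposition~\ref{prop:admissible}. Let $v_0$ be the entire graph given by Proposition~\ref{prop:BSS}. Then $v-v_0\to0$ by Corollary~\ref{coro:same}. Uniqueness follows from the maximum principle.
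\end{proof}

\section{The maximum principle at infinity}\label{sec:order}

This section is devoted to the proof of Theorem~\ref{thm:order}. We will write $w=u_1-u_2$ and $f=v_1-v_2$, and $F_1$ and $F_2$ will be the fluxes. Observe that $w$ is single-valued on the plane, whereas $f(r,\theta+2\pi)=f(r,\theta)+F_1-F_2$. If $\varphi_1(\alpha)$ or $\varphi_2(\alpha)$ is finite, then
\begin{equation}\label{eqn:limit-f}
\lim_{r\to\infty}f(r,\alpha)=\varphi_2(\alpha)-\varphi_1(\alpha)\in[-\infty,+\infty].
\end{equation}
The implication (iii)$\Rightarrow$(i) is trivial.

\begin{proof}[Proof of \emph{(i)}$\Rightarrow$\emph{(ii)}]
We first claim that
\begin{equation}\label{eqn:energy}
\int_{\{w<m\}}|\nabla f|^2<\infty,\quad\text{for all }m\in\R,
\end{equation}
where the integral is taken in the plane. Indeed, $\zeta=\max\{m-w,0\}$ is bounded by (i). Let $\chi$ be the cut-off function that equals $1$ for $r\leq\rho$, vanishes for $r\geq2\rho$, and is linear in $r$ in between. We multiply $\diver(X_1-X_2)=0$ by $\chi^2\zeta$ and integrate by parts. By~\eqref{eqn:CK}, the integral $\mathcal{E}=\int_{\{w<m\}}\chi^2|\nabla f|^2$ satisfies
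\[\mathcal{E}\leq\bigl(4\pi R_0+2\|\nabla\chi\|_{L^2}\,\mathcal{E}^{1/2}\bigr)\sup\zeta.\]
Since $\|\nabla\chi\|_{L^2}$ does not depend on $\rho$, the claim follows.

Assume now that (ii) fails. Then there are $\alpha<\beta$, $b<b'$ and $R\geq R_0$ such that
\begin{equation}\label{eqn:sector}
f(r,\alpha)>b'\quad\text{and}\quad f(r,\beta)<b,\qquad\text{for all }r\geq R.
\end{equation}
This is immediate from~\eqref{eqn:limit-f} if $\varphi_1$ and $\varphi_2$ are finite on the same set. If $\varphi_1(\alpha)<\infty=\varphi_2(\alpha)$, we take any $\beta>\alpha$ with $\varphi_2(\beta)<\infty$. If $\varphi_2(\beta)<\infty=\varphi_1(\beta)$, we take any $\alpha<\beta$ with $\varphi_1(\alpha)<\infty$.

Consider the sector $\{r\geq R,\ \alpha\leq\theta\leq\beta\}$ of $M$, and let $\sigma$ be its inner arc. Almost every $c\in(b,b')$ is a regular value of both $f$ and $f|_\sigma$. The level set $\{f=c\}$ does not meet the sides of the sector. As $\theta$ increases along $\sigma$, the function $f$ crosses the value $c$ downwards once more than it does upwards. Each compact arc of the level set joins two crossings of opposite types. Hence there is a divergent arc $\Gamma_c$ of the level set that starts at a downward crossing. It leaves $\{f>c\}$ on its right, so $w$ decreases along $\Gamma_c$ by Lemma~\ref{lemma:level}.

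Consequently, $\Gamma_c\subset\{w<m\}$, where $m=1+\max_\sigma w$ is independent of $c$. For each $\rho>R$, it follows that $f$ takes almost every value in $(b,b')$ on the set $\sigma_\rho=\{r=\rho,\ \alpha\leq\theta\leq\beta,\ w<m\}$. Therefore,
\[(b'-b)^2\leq\Bigl(\int_{\sigma_\rho}|\nabla f|\Bigr)^2\leq(\beta-\alpha)\,\rho\int_{\sigma_\rho}|\nabla f|^2.\]
We divide by $\rho$ and integrate over $(R,\infty)$. Since the sector covers the plane finitely many times, this contradicts~\eqref{eqn:energy}.
\end{proof}

\begin{proof}[Proof of \emph{(ii)}$\Rightarrow$\emph{(iii)}]
Let $E$ be the set where $\varphi_1$ and $\varphi_2$ are finite. The function $\psi=\varphi_2-\varphi_1$ is non-decreasing on $E$ and $\psi(\theta+2\pi)=\psi(\theta)+F_1-F_2$, so $F_1\geq F_2$.

If (iii) fails, then $w$ takes a regular value $t<\min_{\{r=R_0\}}w$. Consider the component of $\{w>t\}$ that contains the circle $\{r=R_0\}$. Let $\Gamma\subset\{w=t\}$ be one of its boundary curves, oriented so that this component lies on its left. By Lemma~\ref{lemma:level}, $f$ is strictly decreasing along $\Gamma$. If $\Gamma$ were closed, it would be either null-homotopic or a counterclockwise curve around the hole. Then $\int_\Gamma\df f$ would be $0$ or $F_1-F_2\geq0$, which is impossible. Hence $\Gamma$ is a properly embedded line. We lift it to $M$, and it leaves $\partial M$ on its left.

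If $F_1=F_2$, then $\psi$ is constant. By Corollary~\ref{coro:same}, $f$ tends to that constant at both ends of $\Gamma$, which contradicts the monotonicity.

Assume that $F_1>F_2$. Fix $p_0\in\Gamma$ and let $c=f(p_0)$. There are $\alpha_1,\alpha_2\in E$ such that $\psi(\alpha_1)<c<\psi(\alpha_2)$. By~\eqref{eqn:limit-f}, we can choose $R>r(p_0)$ such that
\begin{equation}\label{eqn:rays}
f(r,\alpha_1-2\pi j)<c<f(r,\alpha_2+2\pi j),\quad\text{for all }r\geq R\text{ and }j=0,1,2,\dots
\end{equation}
Let $\Gamma_-$ be the part of $\Gamma$ before its first point in $\{r=R\}$, and let $\Gamma_+$ be the part after its last point in $\{r=R\}$. Let $\Omega_-$ be the component of $\{f>c\}\cap\{r>R\}$ that contains $\Gamma_-$, and let $\Omega_+$ be the component of $\{f<c\}\cap\{r>R\}$ that contains $\Gamma_+$.

We claim that $\Omega_-$ contains a half-line whose direction $\beta_-\in E$ satisfies $\psi(\beta_-)>c$. If $\theta$ is bounded on $\Omega_-$, this is Proposition~\ref{prop:key} applied to $v_1$ and $v_2+c$, because the limit of $f$ at the divergent end of $\Gamma_-$ is greater than $c$. Otherwise, the first inequality in~\eqref{eqn:rays} shows that $\theta$ is unbounded from above on $\Omega_-$. Then $\Omega_-$ meets one of the rays $\{r>R,\ \theta=\alpha_2+2\pi j\}$, and it contains that ray by the second inequality. Likewise, $\Omega_+$ contains a half-line whose direction $\beta_+\in E$ satisfies $\psi(\beta_+)<c$. Since $\psi$ is non-decreasing, $\beta_+<\beta_-$.

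On the other hand, since $\Gamma$ leaves $\partial M$ on its left, the endpoint of $\Gamma_-$ in $\{r=R\}$ has smaller $\theta$ than that of $\Gamma_+$. We can join each of these endpoints to the corresponding half-line within $\Omega_-$ or $\Omega_+$. This gives two disjoint divergent arcs in the half-plane $\{r\geq R\}$ of $M$ that start on its boundary. Such arcs keep their order, whence $\beta_-\leq\beta_+$. This is a contradiction.
\end{proof}

\section{Ends with prescribed null support function}\label{sec:existence}

Let $\varphi$ be an admissible function with flux $F=2\pi a$, and fix $R_0>\rho>|a|$. We will obtain the desired graph as a limit of graphs over annuli whose dual functions have prescribed values on the outer circle. These values are given by the next lemma, where $v_a$ is the dual function of the catenoid in Example~\ref{ex:catenoid}.

\begin{lemma}\label{lemma:horizon}
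There is a Lipschitz function $h$ on $M'=[\rho,\infty)\times\R$ with $|\nabla h|\leq1$ that satisfies~\eqref{eqn:period}, has null support function $\varphi$, and is bounded above by $v_a+C_0$ for some constant $C_0$.
\end{lemma}

\begin{proof}
The function $\varphi(\theta)+a\theta$ is periodic and lower semicontinuous, so it is bounded below by a constant $-C_0$. Let $d$ be the intrinsic distance of $M'$, and define
\[h(p)=\sup\bigl\{s-\varphi(\alpha)-d(p,(s,\alpha)):(s,\alpha)\in M'\bigr\}.\]
Since $s-\varphi(\alpha)\leq v_a(s,\alpha)+C_0$ and $v_a$ is $1$-Lipschitz for $d$, we get $h\leq v_a+C_0$. Hence $h$ is finite and $1$-Lipschitz for $d$. It clearly satisfies~\eqref{eqn:period} and $h(r,\theta)\geq r-\varphi(\theta)$.

Given $\theta$ and $m<\varphi(\theta)$, choose $0<\epsilon<\frac\pi2$ such that $\varphi>m$ on $[\theta-\epsilon,\theta+\epsilon]$. If $p=(r,\theta)$, then the terms of the supremum with $|\alpha-\theta|\leq\epsilon$ are at most $r-m$. For the other terms, a shortest path from $p$ to $(s,\alpha)$ goes through a point $q=(t,\theta\pm\epsilon)$. Therefore, they are at most
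\[h(q)-d(p,q)\leq v_a(q)+C_0-(t-r\cos\epsilon)\leq r\cos\epsilon+C,\]
where $C$ does not depend on $r$, $s$ or $\alpha$. Thus $h(r,\theta)\leq r-m$ for large $r$, and the null support function of $h$ is $\varphi$.
\end{proof}

\begin{lemma}\label{lemma:annuli}
For each integer $k>R_0$, there is a minimal graph $u_k$ with flux $F$ over the annulus $A_k=\{R_0<r<k\}$ that has a dual function $v_k$ satisfying $|v_k-h|\leq\frac1k$ on $\{r=k\}$.
\end{lemma}

\begin{proof}
By mollifying $(1-\epsilon)h+\epsilon v_a$ for small $\epsilon>0$, we get a smooth function $b$ on $[R_0,k]\times\R$ that satisfies~\eqref{eqn:period}, $|\nabla b|<1$ and $|b-h|\leq\frac1k$. The vector field $Z=-J\nabla b$ is well defined on $\overline{A}_k$, it is divergence-free, and $\max|Z|<1$. Consider the functional
\[\mathcal{J}(u)=\int_{A_k}\sqrt{1+|Gu|^2}-\int_{A_k}\langle Z,Du\rangle,\qquad u\in BV(A_k),\]
where the first term is the relaxed area. It is invariant under adding constants, and it bounds the total variation $|Du|(A_k)$ because $\max|Z|<1$. It is also lower semicontinuous in $L^1$ by Reshetnyak's theorem~\cite[Thm.~2.38]{AFP}. Hence it has a minimizer $u_k$.

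Since $\diver Z=0$, the function $u_k$ minimizes the area under compactly supported perturbations. It is therefore a smooth minimal graph, by the same argument as in $\R^3$~\cite[Ch.~14]{Giusti}, which we outline. The metric is invariant under vertical translations, so the subgraph of $u_k$ locally minimizes the perimeter in $\pi^{-1}(A_k)$. Its boundary is then a smooth minimal surface. This surface has finite area, so the lower density bounds imply that $u_k$ is locally bounded. Its angle function is a nonnegative Jacobi field, so it is positive or identically zero on each component. The latter would give a whole vertical strip, against the local boundedness.

The first variation of $\mathcal{J}$ gives $\int_{A_k}\langle X_k-Z,\nabla\zeta\rangle=0$ for all $\zeta\in C^\infty(\overline A_k)$. This means that $X_k-Z$, extended by zero, is divergence-free on $\R^2$. Thus $J(X_k-Z)=\nabla b_0$ for a Lipschitz function $b_0$ on $\R^2$ that vanishes on $\{r\geq k\}$, and it suffices to take $v_k=b+b_0$.
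\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Item (a) follows from~\eqref{eqn:period} and Proposition~\ref{prop:admissible}. Item (b) follows by applying Theorem~\ref{thm:order} to $u_1-u_2$ and $u_2-u_1$. To prove (c), we will show in three steps that the graphs $u_k$ of Lemma~\ref{lemma:annuli} subconverge, after vertical translations, to a graph with null support function $\varphi$.

\smallskip
\emph{Step 1: the dual functions subconverge.} Since $|\nabla v_k|<1$ and $v_k(k,\alpha)\geq k-\varphi(\alpha)-\frac1k$, we have
\begin{equation}\label{thm:main:eqn1}
v_k(r,\alpha)\geq r-\varphi(\alpha)-\tfrac1k.
\end{equation}
On the other hand, $v_k-v_a$ is single-valued on $\overline A_k$, and it is at most $C_0+1$ on the outer circle. If it were greater than $C_0+1$ on the whole inner circle, it would have a closed regular level curve in $A_k$. By Lemma~\ref{lemma:level}, the single-valued function $u_k-u_a$ would be strictly monotone along this curve, which is impossible. These bounds and $|\nabla v_k|<1$ show that a subsequence of $v_k$ converges locally uniformly on $M$. The limit $v$ satisfies $|\nabla v|\leq1$ and~\eqref{eqn:period}, and its null support function $\varphi_v$ satisfies $\varphi_v\leq\varphi$ by~\eqref{thm:main:eqn1}.

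We observe that $v$ cannot decrease with unit slope along a half-line. Indeed, if the half-line has direction $\beta$, take $\alpha$ such that $|\alpha-\beta|<\pi$ and $\varphi(\alpha)<\infty$. The half-line is eventually contained in $U_\alpha$. By~\eqref{eqn:support}, $v\geq s\cos(\alpha-\beta)-C$ along it, where $s$ is the arc length and $\cos(\alpha-\beta)>-1$.

\smallskip
\emph{Step 2: the gradients are locally uniformly bounded in $\{r>R_0\}$.} Assume that, along a subsequence, $p_k\to p$, $\omega_k(p_k)\to\infty$ and $\nabla v_k(p_k)\to e$, with $|p|>R_0$. Then
\begin{equation}\label{thm:main:eqn2}
\langle e,p\rangle>0.
\end{equation}
Otherwise, the half-line $p-se$, $s\geq0$, would lie in $\{r>R_0\}$, and $v$ would decrease with unit slope along it by Lemma~\ref{lemma:divergence}.(a).

Let $\gamma$ be the circle $\{r=|p|\}$. The argument leading to~\eqref{thm:main:eqn2} applies to every divergent subsequence at any point of $\gamma$. It follows that $\omega_k\langle\nabla v_k,e_\theta\rangle$ is bounded from below on $\gamma$, uniformly in $k$. By~\eqref{eqn:radial}, the derivatives $\partial_\theta u_k$ are uniformly bounded from above on $\gamma$. As $u_k$ is single-valued, its oscillation on $\gamma$ is uniformly bounded. However, the line $p+\R e$ is transversal to $\gamma$ by~\eqref{thm:main:eqn2}, so this contradicts Lemma~\ref{lemma:divergence}.(b).

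By elliptic estimates, after adding constants, a subsequence of $u_k$ converges smoothly to a minimal graph $u$ over $\{r>R_0\}$ with dual function $v$.

\smallskip
\emph{Step 3: $\varphi_v\geq\varphi$.} Given $\alpha$ and $m<\varphi(\alpha)$, take $p=(L,\alpha)$ and $z=L-m$. If $L$ is large, then $h(p)<z$, and condition (i) of Lemma~\ref{lemma:hyperboloid} holds for all the functions $v_k$ by Step 1. Moreover, for large $k$ and $q\in W_p\cap\{r=k\}$, we have
\[v_k(q)\leq h(q)+\tfrac1k\leq h(p)+|q-p|+\tfrac1k<z+|q-p|.\]
Hence~\eqref{eqn:hyperboloid} holds for $v_k$, and also for $v$ in the limit. In particular, $v(L+s,\alpha)\leq L-m+(\tau^{-2}+s^2)^{1/2}$ for all $s\geq0$, so $\varphi_v(\alpha)\geq m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:entire}]
Let $\varphi$ be the null support function of $u$. Then $\varphi_0(\theta)=\varphi(\theta)+\frac{F}{2\pi}\theta$ is admissible with zero flux. By Proposition~\ref{prop:BSS} and the duality, it is the null support function of an entire minimal graph $u_0$, which is unique up to an additive constant. By Theorem~\ref{thm:order}, $u-u_0$ is bounded from below if $F\geq0$, and from above if $F\leq0$. The remaining assertions follow from Theorem~\ref{thm:main}.(b), since entire graphs have zero flux.
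\end{proof}

\begin{remark}
The ends whose null support function is finite exactly on $\frac\pi2+\pi\mathbb{Z}$, as for $u=\tau xy$, are classified by the two real numbers $\varphi(-\frac\pi2)-\varphi(\frac\pi2)$ and $\varphi(\frac\pi2)-\varphi(\frac{3\pi}2)$. These are the fluxes that escape through the right and left half-planes. By Theorem~\ref{thm:order}, one of these ends can be placed above another one if and only if neither of its two fluxes is smaller. Hence the total flux does not determine the order of the ends, even if they share the set $\{\varphi<\infty\}$.
\end{remark}

\section{Gradient, height and area estimates}\label{sec:growth}

To prove Theorem~\ref{thm:growth}, we will use two ideas of Manzano~\cite[\S4]{Man26}: the normalization of a tangent plane of the dual graph by a boost, and the comparison of its vertical sections with hyperbolas. The estimates of Cheng and Yau for entire graphs will be replaced with the following bound, and convexity with~\eqref{eqn:support}.

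\begin{lemma}\label{lemma:curvature}
Let $v$ be the dual function of an exterior graph. There exist $R_1>R_0$ and $\Lambda>0$ such that the principal curvatures of the graph of $v$ in $\LL^3$ lie in $[-\Lambda,\Lambda]$ over $\{r\geq R_1\}$.
\end{lemma}

\begin{proof}
Choose $\delta>0$ such that $|\nabla v|\leq1-\delta$ on $\{R_0\leq r\leq R_0+1\}$, and set $R_1=R_0+1+\frac2\delta$. Given $p$ with $r(p)\geq R_1$, consider on $W_p$ the squared Lorentzian distance
\[Q(q)=\bigl(|q-p|-v(q)+v(p)\bigr)\bigl(|q-p|+v(q)-v(p)\bigr).\]
Both factors are increasing along the segments issuing from $p$, and their sum is $2|q-p|$. Hence $Q$ is proper on $W_p$. Both factors are at least $\delta$ on $W_p\cap\partial M$, so $Q\geq\delta|q-p|>1$ there and on the two tangent half-lines. Therefore, the graph $P$ of $v$ over $\{Q\leq1\}$ is compact, and $Q=1$ on its boundary.

Apply an isometry of $\LL^3$ that preserves the time-orientation, takes $(p,v(p))$ to the origin, and makes the tangent plane horizontal at that point. In the new coordinates, $Q\leq x^2+y^2$. Thus the part of $P$ that lies over the open unit disk projects onto it by a proper local diffeomorphism, which is a covering map. We deduce that $P$ contains a spacelike $\tau$-graph $\widehat v$ over the unit disk with $\nabla\widehat v(0)=0$.

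Its dual minimal graph $\widehat u$ satisfies $G\widehat u(0)=0$, so the second fundamental form of $\widehat u$ at the origin is its Hessian. This is bounded by $C(\tau)$ in view of~\eqref{eqn:RST}. By differentiating $\nabla\widehat v=JG\widehat u/\widehat\omega$ at the origin, we get $|D^2\widehat v(0)|\leq C(\tau)+2\tau$. Finally, $D^2\widehat v(0)$ is the second fundamental form of $P$ at the origin, up to a sign.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
By Proposition~\ref{prop:admissible} and compactness, there are $0<\epsilon<\frac\pi2$ and finitely many directions $\alpha$ with $\varphi(\alpha)<\infty$ such that each $\theta\in[-\pi,3\pi]$ satisfies $|\theta-\alpha|\leq\pi-\epsilon$ for one of them. Together with~\eqref{eqn:support} and $|\nabla v|<1$, this gives
\begin{equation}\label{thm:growth:eqn1}
-\kappa r-C\leq v(r,\theta)\leq r+C,\quad\text{for }\theta\in[-\pi,3\pi],\text{ where }\kappa=\cos\epsilon<1.
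\end{equation}

Let $\phi(s)=v(p+se)$ be a vertical section over a segment of $\{r\geq R_1\}$, with $|e|=1$. Its tangent vector has squared length $1-\phi'^2\geq\omega^{-2}$, and the second fundamental form takes the value $\pm\omega\phi''$ on it. Lemma~\ref{lemma:curvature} yields $|\phi''|\leq\Lambda(1-\phi'^2)^{3/2}$. This means that $\varsigma=\phi'(1-\phi'^2)^{-1/2}$ is $\Lambda$-Lipschitz. Note also that $|\varsigma|\leq|Gu|$ by~\eqref{eqn:tau}.

Let $p=(r,\theta)$ with $r\geq R_1$ and $\theta\in[0,2\pi]$, and assume that $m=|Gu(p)|$ is greater than both $1$ and $2\max_{\{r=R_1\}}|Gu|$. Take $e=-\nabla v(p)/|\nabla v(p)|$, so that $\varsigma(0)=-m$, and set $L=\frac{m}{2\Lambda}$. As long as $s\leq L$ and the segment stays in $\{r\geq R_1\}$, we have $\varsigma(s)\leq-\frac m2$. By the choice of $m$, the segment cannot reach $\{r=R_1\}$ for $s\leq L$. Hence $\phi'\leq-1+\frac{2}{m^2}$ on $[0,L]$, and~\eqref{thm:growth:eqn1} implies that
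\[-\kappa(r+L)-C\leq v(p+Le)\leq v(p)-L+\tfrac1\Lambda\leq r+C-L+\tfrac1\Lambda.\]
Since $\kappa<1$, we conclude that $L$, and hence $|Gu(p)|$, is at most a constant times $1+r$.

The estimate for $|u|$ follows by integrating $u_r=\langle Gu,e_\theta\rangle$. The upper bound for the area follows by integrating $\omega\leq1+|Gu|$. As for the lower bound, \eqref{eqn:radial} shows that the integral of $\omega$ over the circle of radius $r$ is at least $2\pi\tau r^2$. Thus the area over $\{R_0\leq r\leq R\}$ is at least $\frac{2\pi\tau}{3}(R^3-R_0^3)$.
\end{proof}

\end{document}
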